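\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{Main}{Theorem~\ref{main.thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\textbf{(\thetheorem)} }

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Image}{Im}
\newcommand{\HH}{\mathrm H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{_{\mathrm{reg}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Lower order terms of Frobenius direct images over the rings of invariants of finite group schemes}
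\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group scheme $G$ act on a positively graded polynomial ring $S$ of characteristic $p$, preserving degrees, and let $M$ be any finitely generated graded $S^G$-module. For small linear actions and certain reflexive $M$, Hashimoto and Kobayashi found the leading term of the decomposition of the Frobenius direct image ${}^eM$. With no hypothesis on the action or on $M$, we give an explicit expansion of this decomposition in powers of $q=p^e$, and we determine the exact order $q^w$ of its remainder. In particular, we find the exact rate of convergence to the Frobenius limit. Two examples show that the expansion cannot in general be continued to order $q^w$. One is a small linear action of an infinitesimal group scheme, defined over $\mathbb F_p$, whose ring of invariants does not have finite $F$-representation type.
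\end{abstract}

\section{Introduction}

Much of what is known about a singularity of prime characteristic $p$ is read off from the way its Frobenius direct images break up into indecomposable modules.

Let $k$ be an algebraically closed field of characteristic $p$ (for perfect fields, see (\ref{theta.par})), and write $q=p^e$. Let $A$ be a finitely generated positively graded $k$-domain of dimension $d$. The proportion of free summands in ${}^eA$ tends to the $F$-signature \cite{HL}, \cite{Tucker}. To record all summands at once, Hashimoto and Symonds \cite{HS} introduced the Frobenius limit $\FL(M)=\lim_e[{}^eM]/q^d$. It is taken in the space $\Theta(A)$ whose basis consists of the indecomposable graded modules up to shift. The norm is $\norm{\sum c_X[X]}=\sum|c_X|\mu(X)$, where $\mu$ is the number of generators.

Now let $A=S^G$, where $S$ is a polynomial ring. For small finite groups of order prime to $p$, the $F$-signature was computed by Watanabe and Yoshida \cite{WY}, and the densities of the other summands by Hashimoto and Nakajima \cite{HN}. Hashimoto and Symonds \cite{HS} proved that $\FL(A)=[S]/|G|$ for every faithful action of a finite group. Hashimoto and Kobayashi \cite[Theorem~3.16]{HK} treated small linear actions of finite group schemes, that is, those which are free outside a closed subset of codimension at least two. They showed that
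\begin{equation}\label{HK.eq}
\FL(L^G)=\frac{\rank_SL}{\dim_kk[G]}\,[S]
\end{equation}
for each reflexive graded $(G,S)$-submodule $L$ of a finite $S$-free $(G,S)$-module.

These theorems concern the coefficient of $q^d$. For small finite groups of order prime to $p$, Caminata and De Stefani \cite{CD} showed that the multiplicities in ${}^eA$ are quasi-polynomials in $q$, and described the coefficients by characters. In that case only summands of $S$ occur in ${}^eA$. In general other modules occur, and Hashimoto and Singh \cite{HSi} showed that there can be infinitely many of them.

In this paper we find the lower order terms for all finite group schemes and all modules. Let $G$ be a finite $k$-group scheme acting on a positively graded polynomial ring $S$, preserving degrees. Set $V=\Spec S$ and $H=G(k)$. Let $W$ be the subgroup of $H$ generated by the elements $h$ with $\dim V^h\geq d-1$, and set
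\[
\Gamma=H/W,\qquad B=(S^{G^\circ})^W,\qquad \widetilde M=(B\otimes_AM)^{**}.
\]
We write $\Gamma\reg$ for the set of $p$-regular elements, $\chi$ for Brauer characters, and $\chi_E(g;s)=\sum_\nu\chi_{E_\nu}(g)\exp(-\nu s)$ for a graded representation $E$. Let $V_i$ run through the simple $G$-modules, let $I_i$ be the injective hull of $V_i$, and set $M_i=(I_i\otimes_kS)^G$. For $g\in\Gamma\reg$, choose a $p$-regular lift $h\in H$ for which $d(g):=\dim V^h$ is as large as possible, and define
\begin{equation}\label{def.eq}
\begin{gathered}
\psi_g(M)=\lim_{s\to0}s^{d(g)}\chi_{\widetilde M}(g;s),\qquad
\sigma(h)=\lim_{s\to0}s^{\dim V^h}\chi_S(h;s),\\
D_g=\frac1{\sigma(h)}\sum_i\chi_{V_i}(h^{-1})[M_i].
\end{gathered}
\end{equation}
We will see that $D_g$ does not depend on the choice of $h$. Finally, let $Z(M)$ be the set of primes $\fp$ of $A$ such that no ${}^eM_\fp$ is a direct summand of a finite direct sum of copies of $S_\fp$. It is a proper closed subset of $\Spec A$. We agree that $\dim\emptyset=-\infty$ and $q^{-\infty}=0$.

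\begin{Main}
Let $M$ be a finitely generated $\mathbb Q$-graded module over $A=S^G$, and set $w=\dim Z(M)$. There is a constant $C$ such that for all large $e$,
\[
[{}^eM]=\frac{\rank_AM}{\rank_AS}\,q^d[S]
+\frac1{|\Gamma|}\sum_{1\neq g\in\Gamma\reg}q^{d(g)}\psi_g(M)\,D_{g^q}+\rho_e,
\qquad q^w\leq\norm{\rho_e}\leq Cq^w.
\]
\end{Main}

The first term gives (\ref{HK.eq}), with no assumption of smallness, linearity or reflexivity. The other terms give the exact rate of convergence. For instance, for a small action we obtain
\[
\Bigl\lVert[{}^eA]-\frac{q^d}{\dim_kk[G]}[S]\Bigr\rVert\asymp q^f,
\]
where $f$ is the largest dimension of the non-Cohen--Macaulay locus of $A$ and of the fixed loci $V^h$ with $1\neq h\in H$ (Corollary~\ref{small.cor}). Here $a_e\asymp b_e$ means that $cb_e\leq a_e\leq Cb_e$ for large $e$, with constants $c,C>0$.

One would like the expansion to continue to an exact quasi-polynomial formula, as in \cite{CD}. This is false. The sequence $\rho_e/q^w$ may have no Cauchy subsequence, even for $M=A$ and a small linear action defined over $\mathbb F_p$ (Proposition~\ref{linear.prop}). That ring does not have finite $F$-representation type; the example in \cite{HSi}, which uses a constant group, is over a field transcendental over $\mathbb F_p$. Moreover, in characteristic two the Hilbert--Kunz function of any weighted homogeneous hypersurface occurs in the coefficient of $[S]$ in some $\rho_e$ (Proposition~\ref{HK.prop}). We do not decide whether the numbers $\norm{\rho_e}/q^w$ always converge along arithmetic progressions of $e$.

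Section~2 collects estimates for Betti numbers and some character theory. The theorem and its corollaries are proved in section~3, and the two examples are in section~4. The device of absorbing $G^\circ$ by a fixed power of Frobenius is taken from \cite{HK}, and the use of the character of $S/\fm^{[q]}$ from \cite{HN} and \cite{CD}. The role of fixed loci in the remainder has an analogue in the work of Symonds \cite{Symonds} on $S$ as a representation of a finite group.

\section{Preliminaries}

\para
We keep the notation of the introduction. Thus $S=k[x_1,\dots,x_d]$ with $\deg x_i$ positive integers, $\fm=S_+$, and $A=S^G$. We have $G=G^\circ\rtimes H$, the ring $S$ is finite over $A$, and there is $q_0=p^{e_0}$ with $S^{q_0}\subset S^{G^\circ}$; see \cite[section~2]{HK}. The rings $A$ and $B$ are normal domains. Let $\pi:V\to\Spec A$ be the quotient map.

Modules over graded rings are finitely generated and $\mathbb Q$-graded, and $\Hom$ includes the maps of all degrees. The module ${}^eM$ is $M$ with the action $a\cdot{}^em={}^e(a^qm)$ and with degrees divided by $q$. Ranks are taken over $A$ unless otherwise indicated.

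\para\label{theta.par}
We take $\Theta(A)$ with complex coefficients, and extend ${}^e(-)$ to it linearly. For a graded algebra over a perfect field, extension of scalars to the algebraic closure commutes with ${}^e(-)$ and is an isometric embedding on $\Theta$. Indeed, it preserves $\mu$. Also, if $X\not\cong Y$ are indecomposable, then the degree zero composites $X\to Y\to X$ generate a nilpotent ideal of $\End(X)_0$, so $X$ and $Y$ acquire no common summand. Hence our estimates apply over any perfect field.

The following estimates are of a familiar kind; compare \cite{Seibert}.

\begin{lemma}\label{tor.lem}
Let $R=k[y_1,\dots,y_d]$ be a positively graded polynomial ring, $E$ an $R$-module, and $w\geq0$.
\begin{enumerate}
\item[\rm(1)] $\Tor^R_*(k,{}^eE)$ is concentrated in a bounded interval of degrees independent of $e$.
\item[\rm(2)] If $C$ is a bounded complex of $R$-modules whose homology has Krull dimension at most $w$, then $\dim_k\HH_*(k\otimes_R^L{}^eC)=O(q^w)$.
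\item[\rm(3)] Assume that $E$ is locally free outside a closed set of dimension at most $w$. If $E_e$ is a direct summand of ${}^eE$ with $\rank_RE_e=O(q^w)$, then $\dim_k\Tor_*^R(k,E_e)=O(q^w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $R_q=R/(y_1^q,\dots,y_d^q)$. The Koszul complex shows that $k\otimes_R^L{}^eC\cong{}^e(R_q\otimes_R^LC)$. Let $F$ be a finite graded free resolution of $E$. The complex $R_q\otimes F$ lives in degrees in $[-cq,cq]$ for a constant $c$. This proves (1).

For (2) we may assume that $C=E$ is a module. The Koszul homology $\Tor_*^R(R_q,E)$ vanishes above degree $cq$. So its dimension is at most $2^d\dim_kE_{\leq cq}=O(q^w)$.

We prove (3). As $R_q$ is self-injective, $\Tor_i^R(R_q,E)$ has the same dimension as $\HH^i(R_q\otimes F^*)$. The complex $R_q\otimes^L\HH^0(F^*)$ has no cohomology in positive degrees. Hence $\HH^i(R_q\otimes F^*)\cong\HH^i(R_q\otimes^L\tau^{\geq1}F^*)$ for $i>0$. The modules $\Ext_R^j(E,R)$ with $j>0$ have dimension at most $w$. By (2), $\dim_k\Tor^R_i(k,{}^eE)=O(q^w)$ for $i>0$. It remains to note that $\mu_R(E_e)\leq\rank_RE_e+\dim_k\Tor_1^R(k,E_e)$.
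\end{proof}

\para\label{S.par}
Let $\cS$ be the category of graded $A$-direct summands of finite sums of shifts of $S$. Its classes span a finite-dimensional subspace $\Theta_S$ of $\Theta(A)$. As ${}^eS$ is $S$-free, both $\cS$ and $\Theta_S$ are stable under ${}^e(-)$.

Set $\Lambda=\End_A(S)$, and let $J$ be its graded radical. The functor $\Hom_A(S,-)$ identifies $\cS$ with the category of graded projective right $\Lambda$-modules. Set $\Phi(X)=\Hom_A(S,X)\otimes_\Lambda\Lambda/J$. By the theory of projective covers, $\Phi$ gives a bijection from the isomorphism classes in $\cS$ to those of graded semisimple right $\Lambda$-modules. Moreover, $\rank X\leq\rank S\cdot\dim_k\Phi(X)$ for $X\in\cS$.

For a degree zero map $f:X\to Y$ in $\cS$, let $P(f)\in\cS$ be the object with $\Phi(P(f))\cong\Image\Phi(f)$. Split $\Image\Phi(f)$ off from $\Phi(X)$ and $\Phi(Y)$, and lift the splittings by projectivity. By Nakayama's lemma the resulting composite $P(f)\to X\to Y\to P(f)$ is an automorphism. Thus $\rank P(f)\leq\rank f$, and $P(f)$ is a direct summand of every module through which $f$ factors.

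\para\label{Z.par}
Let $Z_0(M)$ be the support of the cokernel of the composition map
\[
\Hom_A(S,M)\otimes_A\Hom_A(M,S)\longrightarrow\End_A(M).
\]
It is defined by a homogeneous ideal. We have $\fp\notin Z_0(M)$ if and only if $M_\fp$ is a summand of some $S_\fp^m$, and this can be tested after completing $A_\fp$. If $Z_0(M)$ is empty, then taking degree zero components shows that $M\in\cS$. As ${}^1S$ is $S$-free, the closed sets $Z_0({}^eM)$ decrease with $e$. Hence $Z_0({}^eM)=Z(M)$ for large $e$.

If $A_\fp$ is regular, then $S_\fp$ is free over it. So $Z(M)$ is contained in the union of the singular locus of $A$ and the non-free locus of $M$. In particular $\dim Z(M)\leq d-1$, and $\dim Z(M)\leq d-2$ if $M$ is torsion-free.

\para\label{B.par}
The group $\Gamma$ acts on $B$, and $A=B^\Gamma$. Since $B\subset S^W\subset B^{1/q_0}$, the closed points of $\Spec B$ are the $W$-orbits in $V(k)$. So the fixed locus of $g\in\Gamma$ in $\Spec B$ is the union of the images of the $V^h$, where $h$ runs through the lifts of $g$. If $g$ is $p$-regular, then the $p$-regular part of a lift $h$ is again a lift, and it fixes $V^h$. Thus $d(g)$ is the dimension of the fixed locus of $g$ in $\Spec B$. In particular $d(g^p)=d(g)$.

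For $g\neq1$, the fixed locus has codimension at least two by the definition of $W$. So $A\subset B$ is an \'etale $\Gamma$-covering in codimension one. By Galois descent, $\widetilde{E^\Gamma}\cong E$ for each $B$-reflexive $(\Gamma,B)$-module $E$. For example, $S\cong(kH\otimes_kS)^H$ gives
\begin{equation}\label{Stilde.eq}
\widetilde S\cong(kH\otimes_kS)^W,
\end{equation}
which is isomorphic to $S^{|\Gamma|}$ as an $A$-module.

The map $B\otimes_A{}^eM\to{}^e(B\otimes_AM)$ given by $b\otimes{}^em\mapsto{}^e(b^q\otimes m)$ is bijective wherever $B$ is \'etale over $A$. As ${}^e(-)$ preserves reflexivity and supports, we get an isomorphism of graded $(\Gamma,B)$-modules
\begin{equation}\label{tilde.eq}
\widetilde{{}^eM}\cong{}^e\widetilde M.
\end{equation}

\para
We fix a graded Noether normalization $R=k[y_1,\dots,y_d]\subset A$. We also fix a lifting to $\mathbb C$ of the roots of unity in $k$, and regard eigenvalues of $p$-regular elements as complex numbers. For Brauer characters, see \cite[Part~III]{Serre}.

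If $h\in H$ is $p$-regular, then we may choose the $x_i$ to be eigenvectors of $h$, say with eigenvalues $\lambda_i$. Then $\chi_S(h;s)=\prod_i(1-\lambda_i\exp(-s\deg x_i))^{-1}$, and so
\[
\sigma(h)^{-1}=\prod_{\lambda_i=1}\deg x_i\prod_{\lambda_i\neq1}(1-\lambda_i).
\]

\begin{lemma}\label{psi.lem}
Let $g\in\Gamma\reg$.
\begin{enumerate}
\item[\rm(1)] The limit $\psi_g(M)$ exists. It defines a linear form on $\Theta(A)$, which depends only on the conjugacy class of $g$.
\item[\rm(2)] $\psi_{g^q}({}^eM)=q^{d(g)}\psi_g(M)$.
\item[\rm(3)] For each bounded interval there is a constant $C$ such that $|\psi_g(M)|\leq C\dim_k\Tor_*^R(k,\widetilde M)$ whenever $\Tor_*^R(k,\widetilde M)$ is concentrated in degrees in that interval.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex on $y_1,\dots,y_d$ gives
\begin{equation}\label{molien.eq}
\chi_{\widetilde M}(g;s)=\prod_j\bigl(1-\exp(-s\deg y_j)\bigr)^{-1}\sum_i(-1)^i\chi_{\Tor_i^R(k,\widetilde M)}(g;s),
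\end{equation}
so this function is meromorphic at $s=0$. Choose homogeneous algebra generators of $B$ which are eigenvectors of $g$, and let $b_1,\dots,b_m$ be those with eigenvalues $\lambda_j\neq1$. They define the fixed locus of $g$. So the Koszul homology $\HH_*(b;\widetilde M)$ has Krull dimension at most $d(g)$, and
\[
\prod_j\bigl(1-\lambda_j\exp(-s\deg b_j)\bigr)\,\chi_{\widetilde M}(g;s)=\sum_i(-1)^i\chi_{\HH_i(b;\widetilde M)}(g;s)=O(s^{-d(g)})
\]
as $s\to0^+$. Hence the pole has order at most $d(g)$. A shift of $M$ multiplies the series by a function $\exp(cs)$, and (1) follows.

The eigenvalues of $g^q$ on ${}^eU$ are those of $g$ on $U$. So $\chi_{{}^e\widetilde M}(g^q;s)=\chi_{\widetilde M}(g;s/q)$, and (2) follows from (\ref{tilde.eq}).

The coefficient of $s^{-d(g)}$ in $\exp(-\nu s)\prod_j(1-\exp(-s\deg y_j))^{-1}$ is a polynomial in $\nu$. So (3) follows from (\ref{molien.eq}).
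\end{proof}

\para
Let $\Theta'\subset\Theta_S$ be the span of the classes $[(P\otimes_kS)^H]$, where $P$ is a projective $kH$-module. For $p$-regular $h\in H$, set $\Delta_h=\sum_i\chi_{V_i}(h^{-1})[M_i]$.

\begin{lemma}\label{Delta.lem}
\begin{enumerate}
\item[\rm(1)] The map ${}^1(-)$ sends $\Theta'$ onto $\Theta'$.
\item[\rm(2)] $\Delta_h\in\Theta'$, and $\Delta_1=[S]$.
\item[\rm(3)] Let $h$ be a $p$-regular lift of $g\in\Gamma\reg$ with $\dim V^h=d(g)$. For $g'\in\Gamma\reg$, the number $\psi_{g'}(\Delta_h)$ is $\sigma(h)|C_\Gamma(g)|$ if $g'$ is conjugate to $g$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $P$ be projective. The $(H,S)$-module ${}^1(P\otimes S)$ is $S$-free, and its reduction modulo $\fm$ is the projective $kH$-module $P'={}^1(P\otimes S/\fm^{[p]})$. Lifting $P'$ and using Nakayama's lemma, we get ${}^1(P\otimes S)\cong P'\otimes S$. Hence ${}^1[(P\otimes S)^H]=[(P'\otimes S)^H]$. We have
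\[
\chi_{P'}(h^p)=\chi_P(h)\prod_i(1+\lambda_i+\dots+\lambda_i^{p-1}),
\]
and the product is nonzero, since the $\lambda_i$ have order prime to $p$. The indecomposable projective characters form a basis of the class functions on the $p$-regular elements. So $\chi_P\mapsto\chi_{P'}$ is an automorphism of that space, and (1) follows.

(2). Let $U_j$ be the simple $kH$-modules, and $P_j$ their projective covers, which are also their injective hulls. The $G$-module $\ind_H^GP_j$ is injective. By Frobenius reciprocity, it contains $I_i$ with multiplicity $\dim_k\Hom_H(V_i,P_j)=[V_i:U_j]$. The tensor identity gives $(\ind_H^GP_j\otimes S)^G\cong(P_j\otimes S)^H$; see \cite[I.3]{Jantzen} for these facts. Hence
\begin{equation}\label{Delta.eq}
\Delta_h=\sum_j\chi_{U_j}(h^{-1})[(P_j\otimes S)^H].
\end{equation}
For $h=1$ this is $[(kH\otimes S)^H]=[S]$.

(3). A projective $kH$-module $Q$ lifts to a projective module over the Witt vectors, whose character vanishes on $p$-singular elements. Taking $W$-invariants commutes with this lifting, since it does so for free modules. Hence $\chi_{Q^W}(g')=|W|^{-1}\sum_{h'}\chi_Q(h')$, where $h'$ runs through the $p$-regular lifts of $g'$.

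By (\ref{B.par}), the functor $M\mapsto\widetilde M$ takes $(P_j\otimes S)^H$ to $(P_j\otimes S)^W$. We apply the formula just proved to each graded piece of $P_j\otimes S$. By (\ref{Delta.eq}),
\[
\psi_{g'}(\Delta_h)=\lim_{s\to0}\frac{s^{d(g')}}{|W|}\sum_{h'}\chi_S(h';s)\sum_j\chi_{U_j}(h^{-1})\chi_{P_j}(h').
\]
By orthogonality, the inner sum is the number of $x\in H$ with $xhx^{-1}=h'$. So the double sum is $\chi_S(h;s)$ times the number of $x\in H$ such that $xhx^{-1}$ lifts $g'$. This number is $|W||C_\Gamma(g)|$ if $g'$ is conjugate to $g$, and is $0$ otherwise.
\end{proof}

\section{Frobenius direct images over the rings of invariants}

We first measure the part of ${}^eM$ which lies outside $\cS$. Write ${}^eM=P_e\oplus N_e$, where $P_e\in\cS$ and $N_e$ has no nonzero summand in $\cS$.

\begin{proposition}\label{size.prop}
Let $w=\dim Z(M)$. Then $q^w\leq\mu(N_e)\leq Cq^w$ for some constant $C$ and all large $e$.
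\end{proposition}

\begin{proof}
By (\ref{Z.par}), we may assume that $Z=Z(M)$ is not empty.

\emph{The lower bound.} Take $\fp\in Z$ with $\dim A/\fp=w$. Let $\hat A$ be the completion of $A_\fp$, and $\kappa$ its residue field. The module $Y={}^eM\otimes_A\hat A$ has an indecomposable summand $X$ which is not a summand of $S\otimes_A\hat A$. Let $m\geq1$ be its multiplicity. By the Krull--Schmidt theorem, $X^m$ is a summand of $N_e\otimes_A\hat A$.

Let $D$ be the residue division ring of $\End(X)$. It is a composition factor of the $\End(X)$-module $X/\fp X$, so $\dim_\kappa D\leq\mu(X)$. The quotient of $\Hom(X,Y)$ by the subgroup of maps which are not split injective is isomorphic to $D^m$. The action of ${}^eA$ on $Y$ makes this quotient a module over ${}^eA\otimes_A\kappa$. That ring is local with residue field $\kappa^{1/q}$, which has degree $q^w$ over $\kappa$. Hence
\[
q^w\leq m\dim_\kappa D\leq m\mu(X)\leq\mu(N_e).
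\]

\emph{The upper bound.} Replacing $M$ by a Frobenius direct image, we may assume that $Z_0(M)=Z$. Let $a_1,\dots,a_r$ be homogeneous generators of the ideal of $Z$.

We use approximations in the sense of \cite{AS}. Homogeneous generators of $\Hom_A(S,M)$ give a map $T_0\to M$ from a finite sum of shifts of $S$, through which every map $S\to M$ factors. Apply the same construction to its kernel, and continue. Dually, generators of $\Hom_A(M,S)$ give $M\to T_{-1}$, and we continue with the cokernel. Splicing, we obtain a complex
\[
T:\quad\cdots\to T_1\xrightarrow{\partial_1}T_0\xrightarrow{\partial_0}T_{-1}\to\cdots
\]
of finite sums of shifts of $S$, with $A$-linear differentials, in which $\partial_0$ factors through $M$.

After inverting $a_j$, the identity of $M$ factors through some $S^m$. So $T_0\to M$ becomes a split surjection and $M\to T_{-1}$ a split injection. Their kernel and cokernel become summands of sums of copies of $S$, and the argument repeats. Thus $T[1/a_j]$ is contractible for every $j$. In particular,
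\begin{equation}\label{rank.eq}
\rank\partial_1=\rank T_0-\rank M.
\end{equation}

We claim that
\begin{equation}\label{claim.eq}
\dim_k\HH_0(\Phi({}^eT))=O(q^w).
\end{equation}
Let $T'$ be a complex in $\cS$ such that $T'[1/a]$ is contractible. Clearing denominators, we find $m$ and $A$-linear maps $u,v$ with $a^m=\partial u+v\partial$ on $T'_0$. Apply the additive functor $\Phi({}^e-)$. We see that for every $e$, the chain map $a^m$ of $T'$ induces zero on $\HH_0(\Phi({}^eT'))$. So this space embeds into $\HH_0(\Phi({}^e\mathrm{Cone}(a^m)))$.

We do this for $a_1,\dots,a_r$ in turn. We get a Koszul complex $K=K(a_1^{m_1},\dots,a_r^{m_r};A)$, independent of $e$, such that $\HH_0(\Phi({}^eT))$ embeds into $\HH_0(\Phi({}^e(T\otimes_AK)))$. The spectral sequence of the double complex gives
\[
\dim_k\HH_0(\Phi({}^eT))\leq\sum_{i=0}^r\dim_k\HH_i\bigl(\Phi({}^e(T_{-i}\otimes_AK))\bigr).
\]
Each $T_{-i}\otimes_AK$ is a bounded complex of free $S$-modules with $S$-linear differentials, and its homology is supported on $\pi^{-1}(Z)$. By Lemma~\ref{tor.lem}(2) for the ring $S$, its $e$th Frobenius direct image is homotopy equivalent to a minimal complex of free $S$-modules of total rank $O(q^w)$. As $\Phi$ preserves homotopy equivalences, (\ref{claim.eq}) follows.

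Let $Q_e\in\cS$ be the object with $\Phi(Q_e)\cong\HH_0(\Phi({}^eT))$. Then $\rank Q_e=O(q^w)$. Since $\Phi({}^eT)$ is a complex of semisimple modules, (\ref{S.par}) gives
\[
{}^eT_0\cong P({}^e\partial_0)\oplus P({}^e\partial_1)\oplus Q_e.
\]
By (\ref{rank.eq}), we have $\rank P({}^e\partial_1)\leq\rank{}^eT_0-\rank{}^eM$. So $\rank P({}^e\partial_0)\geq\rank{}^eM-\rank Q_e$. But $P({}^e\partial_0)$ is a summand of ${}^eM$, and hence $\rank N_e\leq\rank Q_e=O(q^w)$.

Finally, $S$ is $R$-free, so $M$ is locally free over $R$ outside the image of $Z$. Lemma~\ref{tor.lem}(3) yields $\mu(N_e)\leq\mu_R(N_e)=O(q^w)$.
\end{proof}

\para\label{Lambda.par}
Next we determine the class of $P_e$. When the action is not small, the $M_i$ may decompose further, and the forms $\psi_g$ need not separate the elements of $\Theta_S$. We show that they do so after a fixed number of applications of Frobenius.

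Until the end of the proof of Lemma~\ref{pullback.lem}, assume that $G=H$ is constant. A $\Lambda$-module means a finitely generated $\mathbb Z$-graded left $\Lambda$-module. The ring $\Lambda$ contains $S$ and the image of $H$. By Galois theory, there is a nonzero homogeneous $c\in A$ such that $c\Lambda$ lies in the subring which they generate.

Let $U$ be a $k\Gamma$-module, placed in degree zero. By (\ref{B.par}), the map $S\otimes_A(U\otimes_kB)^\Gamma\to U\otimes_kS$ is bijective in codimension one. It identifies the target with the double $A$-dual of the source. Letting $\Lambda$ act on the first factor of the source, we make $U\otimes_kS$ a $\Lambda$-module. This structure is functorial in $U$, and extends the usual $(H,S)$-module structure.

\begin{lemma}\label{free.lem}
There is an integer $b$ with the following property. Let $L$ be a $\Lambda$-module such that $\iota:L_0\otimes_kS\to L$ is bijective in all degrees at most $b$. Then $W$ acts trivially on $L_0$, and $\iota$ is $\Lambda$-linear.
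\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_m$ be homogeneous generators of $\Lambda$ as a left $S$-module, and set $b=\deg c+\max(0,\deg\theta_1,\dots,\deg\theta_m)$.

If $\dim V^h\geq d-1$, then $(h-1)S\subset\alpha S$ for some nonzero homogeneous $\alpha$ of positive degree. The Demazure operator $\alpha^{-1}(h-1)$ is an element of $\Lambda$ of negative degree. It kills $L_0$, since $L$ vanishes in negative degrees. So $h$ acts trivially on $L_0$, and hence so does $W$.

The map $\iota$ commutes with $S$ and $H$. So for $u\in L_0\otimes1$, the element $z=\theta_j\iota(u)-\iota(\theta_ju)$ is killed by $c$. Both $z$ and $cz$ have degree at most $b$, and $L_0\otimes S$ is torsion-free. Hence $z=0$. It follows that $\theta\iota(u)=\iota(\theta u)$ for all $\theta\in\Lambda$. As the elements $u$ generate $L_0\otimes S$, the map $\iota$ is $\Lambda$-linear.
\end{proof}

\para
For a $\Lambda$-module $L$ and $X\in\cS$, set $L(X)=\Hom_A(S,X)\otimes_\Lambda L$. This is exact in $L$ and additive in $X$. Let $L^{[e]}$ be $L({}^eS)$ with its degrees multiplied by $q$, on which $\theta\in\Lambda$ acts by $L({}^e\theta)$.

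On free $S$-modules and $S$-linear maps, $L(-)$ agrees with $-\otimes_SL$. So the underlying $S$-module of $L^{[e]}$ is the base change of $L$ along the $e$th Frobenius map of $S$. Thus $L\mapsto L^{[e]}$ is an exact functor from $\Lambda$-modules to $\Lambda$-modules. The map $f\otimes v\mapsto L({}^ef)(v)$ gives a natural isomorphism
\begin{equation}\label{adj.eq}
{}^e\bigl(L^{[e]}(X)\bigr)\cong L({}^eX)\qquad(X\in\cS),
\end{equation}
as one checks on $X=S$. In particular, $(L^{[e]})^{[e']}\cong L^{[e+e']}$.

Consider the Grothendieck group of $\Lambda$-modules with respect to exact sequences, in which shifts are not identified. Let $\mathcal G$ be the subgroup generated by the classes of $U\otimes_kS(j)$, with $U$ a simple $k\Gamma$-module and $j\in\mathbb Z$. By Lemma~\ref{free.lem}, it contains the class of every $\Lambda$-module which is $S$-free on generators of one degree. Hence $\mathcal G$ is stable under $(-)^{[e]}$.

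\begin{lemma}\label{pullback.lem}
For each bounded complex $C$ of $\Lambda$-modules, the class $\sum_i(-1)^i[C_i^{[e]}]$ lies in $\mathcal G$ for all large $e$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal complex of graded free $S$-modules quasi-isomorphic to $C$ over $S$. We use induction on its total rank $\beta(C)=\dim_k\HH_*(k\otimes_S^LC)$, which is finite. If $\beta(C)=0$, then $C$ is exact and its class is zero. Otherwise, after a shift of the grading, we may assume that the least degree of a basis element of $F$ is $0$. Let $i$ be the largest index such that $F_i$ has a basis element of degree $0$.

The Frobenius base change of $F$ is a minimal complex for $C^{[e]}$, so $\beta(C^{[e]})=\beta(C)$. Its basis elements have degree $0$ or degree at least $q$, and those of degree $0$ are cycles by minimality. This has two consequences.
\begin{enumerate}
\item[(a)] $\HH_i(C^{[e]})_0\neq0$, and $\HH_i(C^{[e]})_0\otimes_kS\to\HH_i(C^{[e]})$ is bijective in degrees less than $q$.
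\item[(b)] For $m\geq1$, the module $\HH_{i+m}(C^{[e]})$ vanishes in degrees less than $q$.
\end{enumerate}
Take $q>b$. By (a) and Lemma~\ref{free.lem}, a simple $k\Gamma$-submodule $U$ of $\HH_i(C^{[e]})_0$ gives a $\Lambda$-linear map $U\otimes S\to\HH_i(C^{[e]})$.

We lift this map to a morphism $\varphi:(U\otimes S)[i]\to C^{[e]}$ in the derived category of graded $\Lambda$-modules. By the truncation triangles, this is possible if
\[
\Ext_\Lambda^{m+1}\bigl(U\otimes S,\HH_{i+m}(C^{[e]})\bigr)_0=0\qquad(m\geq1).
\]
Only finitely many $m$ matter, independently of $e$, and there are finitely many simple modules $U$. Fix a graded $\Lambda$-free resolution of each $U\otimes S$, with terms of finite rank. Take $q$ larger than the degrees of the generators of the finitely many terms involved. Then these groups vanish by (b), and $\varphi$ exists.

We have $\HH_i(k\otimes_S^LC^{[e]})_0=\HH_i(C^{[e]})_0$. So $k\otimes^L_S\varphi$ is injective on homology, and the cone $C'$ of $\varphi$ satisfies $\beta(C')=\beta(C)-\dim_kU$. By induction, the class of $(C')^{[e']}$ is in $\mathcal G$ for large $e'$. So is the class of $(U\otimes S)^{[e']}$, and therefore so is that of $C^{[e+e']}$.
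\end{proof}

We return to an arbitrary finite group scheme $G$.

\begin{proposition}\label{image.prop}
There is an $e_1$ such that ${}^{e_1}\Theta_S=\Theta'$. The element $D_g$ of {\rm(\ref{def.eq})} depends only on the conjugacy class of $g$, and these elements form a basis of $\Theta'$. The linear map
\[
\Pi:\Theta(A)\to\Theta',\qquad\Pi(\alpha)=\frac1{|\Gamma|}\sum_{g\in\Gamma\reg}\psi_g(\alpha)D_g
\]
is the identity on $\Theta'$.
\end{proposition}

\begin{proof}
Let $\ell$ be the number of $p$-regular classes of $\Gamma$, which is the number of simple $k\Gamma$-modules. We first show that $\dim{}^e\Theta_S\leq\ell$ for large $e$.

Assume that $G=H$. Let $X_1,\dots,X_r$ be the indecomposable summands of $S$ up to shift. If $X_j=\varepsilon_jS$ for an idempotent $\varepsilon_j\in\Lambda_0$, then $L(X_j)=\varepsilon_jL$. Let $L_i=\Lambda\varepsilon_i/J\varepsilon_i$. Then $\dim_kL_i(X_j)=\delta_{ij}$. By (\ref{adj.eq}), the multiplicity of $X_i$ in ${}^eX_j$ is $\dim_kL_i^{[e]}(X_j)$.

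Send a $\Lambda$-module $L$ to the vector in $\mathbb Q((t))^r$ formed by the Hilbert series of $L(X_1),\dots,L(X_r)$. This is additive on exact sequences, and a shift multiplies the vector by a power of $t$. So $\mathcal G$ is mapped into a $\mathbb Q((t))$-subspace of dimension at most $\ell$. By Lemma~\ref{pullback.lem}, the matrix of the Hilbert series of the $L_i^{[e]}(X_j)$ has rank at most $\ell$ for large $e$. Its entries are Laurent polynomials. Setting $t=1$, we see that ${}^e(-)$ has rank at most $\ell$ on $\Theta_S$.

In general, $A\subset S^H\subset A^{1/q_0}$. For $X\in\cS$, the module ${}^{e_0}X$ is therefore an $S^H$-module, and as such it is a summand of a free $S$-module. So the map ${}^{e_0+e}(-)$ on $\Theta_S$ factors through the map ${}^e(-)$ on the corresponding space for $S^H$. As $G$ and $H$ give the same $\Gamma$, the bound follows.

Choose $e_1$ with $\dim{}^{e_1}\Theta_S\leq\ell$. By Lemma~\ref{Delta.lem}(1), we have $\Theta'\subset{}^{e_1}\Theta_S$. By Lemma~\ref{Delta.lem}(3), the forms $\psi_g$, one for each class, give a surjection $\Theta'\to\mathbb C^\ell$. Hence $\Theta'={}^{e_1}\Theta_S$, and this surjection is bijective. By the same lemma, $D_g$ is the unique element of $\Theta'$ on which $\psi_{g'}$ is $|C_\Gamma(g)|$ for $g'$ conjugate to $g$ and zero for all other $g'$. The remaining assertions follow.
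\end{proof}

\begin{theorem}\label{main.thm}
Let $M$ be a finitely generated $\mathbb Q$-graded module over $A=S^G$, and set $w=\dim Z(M)$. There is a constant $C$ such that for all large $e$,
\[
[{}^eM]=\frac{\rank_AM}{\rank_AS}\,q^d[S]
+\frac1{|\Gamma|}\sum_{1\neq g\in\Gamma\reg}q^{d(g)}\psi_g(M)\,D_{g^q}+\rho_e,
\qquad q^w\leq\norm{\rho_e}\leq Cq^w.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{psi.lem}(2),
\[
\Pi[{}^eM]=\frac1{|\Gamma|}\sum_{g\in\Gamma\reg}q^{d(g)}\psi_g(M)D_{g^q}.
\]
The coefficient of $s^{-d}$ in the Hilbert series of an $A$-module is proportional to its rank. So $\psi_1(M)/\sigma(1)=|\Gamma|\rank M/\rank S$. As $D_1=[S]/\sigma(1)$, the term for $g=1$ is the first term in the theorem. Thus $\rho_e=(1-\Pi)[{}^eM]$.

Since $\rho_e-[N_e]\in\Theta_S$, we have $\norm{\rho_e}\geq\mu(N_e)\geq q^w$ by Proposition~\ref{size.prop}.

By Proposition~\ref{image.prop}, $1-\Pi$ kills $[{}^{e_1}P_e]$. Hence
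\[
\rho_{e+e_1}=[{}^{e_1}N_e]-\Pi[{}^{e_1}N_e].
\]
If $Z(M)$ is empty, then this is zero for large $e$. So assume that $w\geq0$. We have $\mu({}^{e_1}N_e)\leq\mu({}^{e_1}A)\mu(N_e)=O(q^w)$. By Lemma~\ref{psi.lem}(2), it remains to show that $\psi_g(N_e)=O(q^w)$ for each $g$.

As before, we may assume that $Z_0(M)=Z(M)$. The module $\widetilde S$ is $R$-free by (\ref{Stilde.eq}), so $\widetilde M$ is locally free over $R$ outside the image of $Z(M)$. By (\ref{tilde.eq}), $\widetilde{N_e}$ is a summand of ${}^e\widetilde M$, and its rank is $O(q^w)$. By Lemma~\ref{tor.lem}, the space $\Tor_*^R(k,\widetilde{N_e})$ has dimension $O(q^w)$ and lies in a fixed bounded interval of degrees. Lemma~\ref{psi.lem}(3) now gives $\psi_g(N_e)=O(q^w)$.
\end{proof}

\begin{corollary}\label{rate.cor}
Let $f(M)$ be the largest of $w$ and the numbers $d(g)$ with $1\neq g\in\Gamma\reg$ and $\psi_g(M)\neq0$. Then
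\[
\FL(M)=\frac{\rank M}{\rank S}[S],\qquad
\Bigl\lVert\frac{[{}^eM]}{q^d}-\FL(M)\Bigr\rVert\asymp q^{f(M)-d}.
\]
We have $f(M)\leq d-1$, and $f(M)\leq d-2$ if $M$ is torsion-free.
\end{corollary}

\begin{proof}
The bounds on $f(M)$ follow from (\ref{Z.par}) and (\ref{B.par}), and the upper estimate from the theorem. If $f(M)=w$, then the lower estimate follows from $\mu(N_e)\geq q^w$. If $f(M)>w$, then it follows from the theorem and the linear independence of the $D_g$.
\end{proof}

For a small action we have $W=1$, $\rank S=\dim_kk[G]$, and $\rank L^G=\rank_SL$ for reflexive $L$ by \cite[Lemma~2.6]{HK}. So the first formula of the corollary contains (\ref{HK.eq}). By the same lemma, the $M_i$ are then indecomposable and pairwise non-isomorphic up to shift. Applying bounded linear forms to the theorem, we obtain the following.

\begin{corollary}
For each ideal $I$ of $A$ primary to $A_+$, let $\lambda_I$ be the linear form on $\Theta(A)$ with $\lambda_I[X]=\dim_kX/IX$. Then
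\[
\dim_kM/I^{[q]}M=\frac1{|\Gamma|}\sum_{g\in\Gamma\reg}q^{d(g)}\psi_g(M)\lambda_I(D_{g^q})+O(q^w).
\]
If the action is small, then the multiplicity of $M_i$ in ${}^eM$ is
\[
\frac1{|H|}\sum_{h\in H\reg}q^{\dim V^h}\,\frac{\psi_h(M)}{\sigma(h^q)}\,\chi_{V_i}(h^{-q})+O(q^w).
\]
\end{corollary}

For the ring itself, the two exponents can be read off from the action.

\begin{corollary}\label{small.cor}
Assume that $W=1$, as is the case for a small action.
\begin{enumerate}
\item[\rm(1)] $Z(A)$ is the union of the image of the non-Cohen--Macaulay locus of $B=S^{G^\circ}$ and the sets $\pi(V^h)$, where $h\in H$ has order $p$.
\item[\rm(2)] $f(A)$ is the largest dimension of the non-Cohen--Macaulay locus of $A$ and of the sets $V^h$ with $1\neq h\in H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1). Let $\fp\notin Z(A)$. By (\ref{Stilde.eq}) and (\ref{tilde.eq}), some ${}^eB_\fp$ is a summand of a sum of copies of $(kH\otimes S)_\fp$, compatibly with $H$. So $B_\fp$ is Cohen--Macaulay, and the transfer $\sum_{h\in H}h:B_\fp\to A_\fp$ is surjective. Every transfer vanishes on $V^h$ if $h$ has order $p$. So $\fp\notin\pi(V^h)$ for such $h$.

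Conversely, let $\fp$ lie outside the stated union. Given a closed point of $\Spec B$ whose stabilizer has order prime to $p$, choose a function which is $1$ there and $0$ on the rest of its orbit. Its transfer does not vanish at that point. Hence the zero set of the image of the transfer is contained in the union of the $\pi(V^h)$ with $h$ of order $p$. So the transfer is surjective at $\fp$, and $A_\fp$ is a summand of $B_\fp$. Now ${}^{e_0}B=B^{1/q_0}$ is a finite $S$-module, and it is maximal Cohen--Macaulay at the primes over $\fp$. So ${}^{e_0}B_\fp$ is $S_\fp$-projective, and $\fp\notin Z(A)$.

(2). Let $f$ be the stated number. The ring $B$ is \'etale over $A$ away from the sets $\pi(V^h)$ with $h\neq1$. So by (1), $f$ is the largest of $w$ and the $\dim V^h$ with $h\neq1$. Thus $w\leq f(A)\leq f$, and we may assume that $f>w$. Passing to a power, we find $h$ of prime order $l$ with $\dim V^h=f$, and $l\neq p$ by (1). It suffices to show that $\psi_h(A)\neq0$.

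Let $\tau$ be the character of the virtual representation $\sum_i(-1)^i\Tor_i^S(k,B^{1/q_0})$ of $\langle h\rangle$, and set $h'=h^{q_0}$. The Koszul complex on a set of variables which are eigenvectors of $h$ shows that $\psi_{h'}({}^{e_0}A)=\sigma(h')\tau(h')$. As $B^{1/q_0}$ is purely inseparable over $S$, the number $\tau(1)=\rank_SB^{1/q_0}$ is a power of $p$. In $\mathbb Z[\zeta_l]$ we have $\tau(h')\equiv\tau(1)\not\equiv0$ modulo $1-\zeta_l$. So $\psi_h(A)\neq0$ by Lemma~\ref{psi.lem}(2).
\end{proof}

\section{Examples}

In both examples, $G$ is infinitesimal and $M=A$. So the theorem reads $[{}^eA]=q^d[S]/\rank S+\rho_e$, and $w$ is the dimension of the non-Cohen--Macaulay locus of $A$.

Recall that $A$ has finite $F$-representation type \cite{SV} if, up to shift, only finitely many indecomposable modules occur as summands of the ${}^eA$. It is well known that this fails for cones over smooth curves of genus at least two. We place such a cone inside the non-Cohen--Macaulay locus of a ring of invariants. We use the theorem of Sun \cite{Sun} that on a smooth projective curve of genus at least two, the Frobenius direct image of a stable vector bundle is stable.

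\begin{proposition}\label{linear.prop}
For every $p$ there is a small linear action of some $G=\alpha_p^a$, defined over $\mathbb F_p$, such that $w=d-3\geq0$ and $\rho_e/q^w$ has no Cauchy subsequence. The ring $S^G$ does not have finite $F$-representation type.
\end{proposition}

\begin{proof}
Take $m\geq4$ prime to $p$. Let $P=k[x_1,\dots,x_5]$ be standard graded, and set $I=(x_1^m+x_2^m+x_3^m,x_4,x_5)$. Then $P/I$ is the homogeneous coordinate ring of a smooth plane curve $Y$ of genus at least three. The truncation $E=(P/I)_{\geq m}(m)$ has a linear presentation
\[
P(-1)^b\xrightarrow{\phi}P^a\to E\to0
\]
defined over $\mathbb F_p$. Let $(t_i)\in G=\alpha_p^a$ act on $S=P[y_1,\dots,y_b]$ by fixing $P$ and sending $y_j$ to $y_j+\sum_it_i\phi_{ij}$. This action is linear. It is free where $\phi$ has rank $a$, that is, off the zero set of $I$, which has codimension three. So it is small, and $A$ is regular off the zero set of $I$.

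The ring $A$ is the common kernel of the derivations $\sum_j\phi_{ij}\partial/\partial y_j$. These are linear over $Q=P[y_1^p,\dots,y_b^p]$. Grade the free $Q$-module $S$ by the degrees of its basis monomials $y^\nu$, where $\nu_j<p$. The derivations lower this degree by one. Taking the part of degree one, we see that $\ker\phi\otimes_PQ$ is a $Q$-summand of $A$.

We ignore shifts from now on. Set $\fp=IQ$ and $\mathcal E(X)=\Ext^1_Q(X,Q)$. Since
\[
\Ext_P^1(\ker\phi,P)\cong\Ext_P^3(E,P)\cong\Ext^3_P(P/I,P)\cong P/I,
\]
the module $Q/\fp$ is a summand of $\mathcal E(A)$. Hence $\mathcal E(A)$ has support $V(\fp)$, and $w=d-3=b+2$.

As ${}^eQ$ is $Q$-free and $\Hom_Q({}^eQ,Q)\cong{}^eQ$, we have $\mathcal E({}^eA)\cong{}^e\mathcal E(A)$. So $\mathcal E({}^eA)$ has the summand ${}^e(Q/\fp)$. This is a direct sum of modules
\[
\Gamma_*(F^e_*\mathcal O_Y(i))\otimes_kk[y_1^p,\dots,y_b^p]\qquad(0\leq i<q),
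\]
each of rank $q$ over $Q/\fp$. By Sun's theorem the first factor is indecomposable. Reducing modulo $(y_1^p,\dots,y_b^p)$, we see that the tensor product is indecomposable too.

Decompose ${}^eA$ into indecomposable $A$-modules $X$. Let $N'_e$ be the sum of those for which the finite length of $\mathcal E(X)_\fp$ is at least $q$. By the Krull--Schmidt theorem, ${}^e(Q/\fp)$ is a summand of $\mathcal E(N'_e)$. So $\mathcal E(N'_e)_\fp$ needs at least $q^w$ generators. The module $(N'_e)_\fp$ is reflexive over the three-dimensional regular local ring $Q_\fp$. Its minimal resolution therefore has the form $0\to F_1\to F_0$, and $\rank_{Q_\fp}F_0\geq\rank_{Q_\fp}F_1\geq q^w$. Hence
\[
\mu(N'_e)\geq q^w/\mu_Q(A).
\]
A fixed indecomposable module occurs in $N'_e$ for only finitely many $e$. So $A$ does not have finite $F$-representation type. It also follows that for each $\alpha\in\Theta(A)$ we have $\norm{\rho_e/q^w-\alpha}\geq1/\mu_Q(A)$ for all large $e$. This rules out Cauchy subsequences.
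\end{proof}

\begin{proposition}\label{HK.prop}
Let $p=2$, and let $0\neq f\in k[x_1,\dots,x_m]$ be weighted homogeneous of positive degree. Set $\mu_e=\dim_kk[x]/(f,x_1^q,\dots,x_m^q)$. There is a small degree-preserving action of $\alpha_2$ on a positively graded polynomial ring $S$ of dimension $d=m+5$ such that $w=d-3$ and
\[
[{}^eA]=\Bigl(\frac{q^d}2-\frac{q^3\mu_e}4\Bigr)[S]+[N_e]\qquad(e\geq1),
\]
where $N_e$ has no nonzero summand in $\cS$.
\end{proposition}

\begin{proof}
Let $P=k[x,z_1,z_2]$ and $S=P[y_0,y_1,y_2]$, with $\deg y_0=\deg f$ and $\deg z_i=\deg y_i=1$ for $i=1,2$. The derivation
\[
\delta=f\,\partial/\partial y_0+z_1\,\partial/\partial y_1+z_2\,\partial/\partial y_2
\]
has degree zero and square zero. It defines an action of $\alpha_2$ which is free off the zero set of $(f,z_1,z_2)$. Over $Q=P[y_0^2,y_1^2,y_2^2]$, the pair $(S,\delta)$ is the Koszul complex on the regular sequence $f,z_1,z_2$. So, ignoring shifts, $A\cong Q^2\oplus\Omega$ as a $Q$-module, where $\Omega$ is the second syzygy of $\bar Q=Q/(f,z_1,z_2)$. In particular $w=d-3$.

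Let $e\geq1$. Then $A\subset S\subset{}^eQ$, and ${}^eQ$ is $S$-free. So as an $S$-module, ${}^eA$ is the sum of a free module and the minimal second syzygy $N_e$ of
\[
{}^e\bar Q\cong\bigl({}^e(k[x]/(f))\otimes_kk[y]\bigr)^{(q/2)^3}.
\]
The $P$-module ${}^e(k[x]/(f))$ is perfect of grade three, with Betti numbers $\mu_e,3\mu_e,3\mu_e,\mu_e$. So its second syzygy $\Omega_e$ has rank $2\mu_e$. It has no free summand, because the dual of the minimal resolution is again a minimal resolution. Thus $N_e\cong(\Omega_e\otimes_kk[y])^{(q/2)^3}$ has rank $q^3\mu_e/4$ over $S$, and it has no nonzero $Q$-free summand. Every object of $\cS$ is $Q$-free, and $\rank_S{}^eA=q^d/2$. The formula follows.
\end{proof}

The coefficient of $q^w[S]$ in this example tends to $-e_{\mathrm{HK}}(k[x]/(f))/4$. According to the preprint of Truong \cite{Truong}, this Hilbert--Kunz multiplicity is transcendental when $f$ is the sum of $uv$ and two copies of Monsky's nodal cubic in separate sets of variables.

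\begin{thebibliography}{HSi}

\bibitem[AS]{AS} M. Auslander and S. O. Smal\o, Preprojective modules over Artin algebras, \emph{J. Algebra} \textbf{66} (1980), 61--122.

\bibitem[CD]{CD} A. Caminata and A. De Stefani, $F$-signature function of quotient singularities, \emph{J. Algebra} \textbf{523} (2019), 311--341.

\bibitem[HK]{HK} M. Hashimoto and F. Kobayashi, Generalized $F$-signatures of the rings of invariants of finite group schemes, arXiv:2304.12138.

\bibitem[HN]{HN} M. Hashimoto and Y. Nakajima, Generalized $F$-signature of invariant subrings, \emph{J. Algebra} \textbf{443} (2015), 142--152.

\bibitem[HSi]{HSi} M. Hashimoto and A. K. Singh, Frobenius representation type for invariant rings of finite groups, arXiv:2312.11786.

\bibitem[HSy]{HS} M. Hashimoto and P. Symonds, The asymptotic behavior of Frobenius direct images of rings of invariants, \emph{Adv. Math.} \textbf{305} (2017), 144--164.

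\bibitem[HL]{HL} C. Huneke and G. J. Leuschke, Two theorems about maximal Cohen--Macaulay modules, \emph{Math. Ann.} \textbf{324} (2002), 391--404.

\bibitem[J]{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Sei]{Seibert} G. Seibert, Complexes with homology of finite length and Frobenius functors, \emph{J. Algebra} \textbf{125} (1989), 278--287.

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.

\bibitem[SV]{SV} K. E. Smith and M. Van den Bergh, Simplicity of rings of differential operators in prime characteristic, \emph{Proc. London Math. Soc.} \textbf{75} (1997), 32--62.

\bibitem[Su]{Sun} X. Sun, Direct images of bundles under Frobenius morphism, \emph{Invent. Math.} \textbf{173} (2008), 427--447.

\bibitem[Sy]{Symonds} P. Symonds, Structure theorems over polynomial rings, \emph{Adv. Math.} \textbf{208} (2007), 408--421.

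\bibitem[Tr]{Truong} H. L. Truong, Monsky's nodal cubic and the arithmetic of Frobenius invariants, arXiv:2611.30790.

\bibitem[Tu]{Tucker} K. Tucker, $F$-signature exists, \emph{Invent. Math.} \textbf{190} (2012), 743--765.

\bibitem[WY]{WY} K.-i. Watanabe and K. Yoshida, Minimal relative Hilbert--Kunz multiplicity, \emph{Illinois J. Math.} \textbf{48} (2004), 273--294.

\end{thebibliography}

\end{document}
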